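# Optimal steady-state error bounds for the M/GI/n queue in the Halfin–Whitt regime using a generator comparison

Claude

*Autonomous unpublished manuscript*

**Abstract.** The M/GI/$n$ queue in the Halfin–Whitt regime is the basic model behind square-root staffing. We bound the rate at which its scaled stationary customer count converges to its limit. The Wasserstein distance is of exact order $n^{-1/2}$ if the service time has a finite moment of order greater than one and not too much mass near zero. No density is needed, and the variance may be infinite. Under a stronger condition near zero, the Kolmogorov distance has the same order. Earlier rates required exponential or deterministic service, or phase-type service together with abandonment. The proof uses the generator form of Stein's method, with a spline like the one that Braverman and Gan (2023) applied to the Wright–Fisher model.

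## 1. Introduction

Consider a first-come-first-served queue with $n$ identical servers and Poisson arrivals of rate $\lambda<n$. Service times are independent copies of a random variable $S>0$ with distribution function $F$ and mean one. Let $X(t)$ be the number of customers in the stationary system at time $t\in\mathbb R$, and put
$$
\delta=\lambda^{-1/2},\qquad \beta=\delta(n-\lambda),\qquad x(t)=\delta\,(X(t)-n).
$$
In the Halfin–Whitt regime, $\lambda\to\infty$ while $\beta$ stays in a fixed interval $[\beta_0,\beta_1]\subset(0,\infty)$.

Halfin and Whitt (1981) found the limit of $x(0)$ for exponential service. Deterministic service was treated by Jelenković et al. (2004), and finitely supported lattice laws by Gamarnik and Momčilović (2008). For general service, Reed (2009) obtained the limit on bounded time intervals. Tightness in steady state is due to Gamarnik and Goldberg (2013) under $2+\varepsilon$ moments, and to Goldberg and Li (2017) under $1+\varepsilon$ moments. Aghajani and Ramanan (2020) proved steady-state convergence for smooth service laws with $3+\varepsilon$ moments. None of these results gives a rate.

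Rates are known when the limit has a finite-dimensional Markov description. For exponential service, see Janssen et al. (2011) and Braverman et al. (2016), and also Jin et al. (2026) for batch arrivals with abandonment. Janssen et al. (2008) treat deterministic service. For phase-type service with abandonment, Gurvich (2014) and Braverman and Dai (2017) obtain errors of order $n^{-1/2}$. Braverman and Scully (2024) extend Stein's method to several queues with general primitives, but not to this one. We know of no rate for a general service law, where the Markov description of the limit is infinite-dimensional. This paper gives the optimal one.

To define the limit, write $Py(t)=\int y(t-s)\,F(ds)$ for a function $y$ on $\mathbb R$. The iterates
$$
z^{(0)}=y-\beta,\qquad z^{(k+1)}=y-\beta+P(z^{(k)})^+ \tag{1.1}
$$
increase to the *minimal solution*, with input $y$, of
$$
z=y-\beta+Pz^+ . \tag{1.2}
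$$
This is the stationary form of Reed's convolution equation. Let $Z$ be a measurable, centred, stationary Gaussian process with covariance function $r(u)=\mathbb E(S-|u|)^+$. Let $Y$ be the minimal solution with input $Z$.

We measure the error by $\sup_h|\mathbb Eh(x(0))-\mathbb Eh(Y(0))|$. The supremum over 1-Lipschitz functions is the Wasserstein distance $d_W$. The supremum over indicators of half-lines $(b,\infty)$ is the Kolmogorov distance $d_K$.

**Theorem 1.1.** *Suppose that for some $\varepsilon\in(0,1)$,*
$$
\mathbb E S^{1+\varepsilon}+\mathbb E S^{-(1+\varepsilon)/2}<\infty. \tag{1.3}
$$
*Then $Y(0)$ has finite moments of all orders and a bounded density. There are positive constants $c,C,\lambda_0$, depending only on $F,\varepsilon,\beta_0,\beta_1$, such that for $\lambda\ge\lambda_0$,*
$$
\frac{c}{\sqrt\lambda}\le d_W\big(x(0),Y(0)\big)\le \frac{C}{\sqrt\lambda}, \tag{1.4}
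$$
$$
\frac{c}{\sqrt\lambda}\le d_K\big(x(0),Y(0)\big)\le \frac{C}{\sqrt\lambda}\,\big\|\min(1/S,\lambda)\big\|_{1+\varepsilon}. \tag{1.5}
$$

The negative moment in (1.3) is finite whenever $F(t)=O(t)$ as $t\downarrow0$. So (1.4) covers phase-type, lognormal, uniform and deterministic service, and Pareto service with any index above one. It shows that the mean queue length is $\sqrt\lambda\,\mathbb EY(0)^++O(1)$.

If also $\mathbb ES^{-1-\varepsilon}<\infty$, the two sides of (1.5) match, and the probability of delay is $\mathbb P(Y(0)>0)+O(n^{-1/2})$. This holds for lognormal laws, for gamma and Weibull laws with shape above one, and for laws bounded away from zero. If only $F(t)=O(t)$, the norm in (1.5) is $O(\lambda^\varepsilon)$ with $\varepsilon$ as small as we like, so $d_K=n^{-1/2+o(1)}$. We do not remove the $o(1)$ in that case, and we do not treat non-Poisson arrivals.

The proof uses the generator form of Stein's method (Barbour, 1988). Ordinarily one solves the Stein equation of the limit and bounds the derivatives of the solution, called Stein factors. The prelimit approach of Braverman (2022) solves the equation of the discrete system instead, and evaluates the solution at the limit. Braverman and Gan (2023) showed that for the Wright–Fisher chain the Stein factors then come from a genealogy. One alters a few individuals and follows their descendants until mutation removes them.

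A many-server queue has a similar genealogy. An extra customer who finds all servers busy displaces another, and the displacement is felt one service time later. The chain ends when it meets an idle server. We expand the Stein factors over trees of such chains.

Two features of the queue need care. First, the noise in the queue depends on the waiting times. We therefore work with equation (1.2) driven by the M/GI/$\infty$ queue, and compare it separately with the true queue. Second, there is no fixed mutation rate. Lineages end only where $x<0$, so we must bound both their lifetimes and their visits to the kink of $z^+$.

Section 2 states the main lemmas and deduces Theorem 1.1. The lemmas are proved in three appendices.

## 2. Proof of the main theorem

### 2.1 Notation

- Constants $c,C$ depend only on $F,\varepsilon,\beta_0,\beta_1$ and any exponent $p$ in the statement. A bound involving $p$ is asserted for every $p\ge2$, once $\lambda$ exceeds a threshold that may depend on $p$. The theorem uses finitely many exponents. We assume $\delta\le\min(1/2,\beta_0/4)$.
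- $T_k=S_1+\dots+S_k$ is a random walk with step law $F$, independent of everything else. The symbols $\mathbb E_S$ and $\mathbb E_T$ average only over an independent service time or this walk. We write $\bar F=1-F$.
- For $(a,s)\in\mathbb R\times(0,\infty)$, let $g_{a,s}=\mathbf 1_{[a,a+s)}$. We say that this point is *born* at time $a$. With $\mu(da,ds)=da\,F(ds)$,
$$
\int g_{a,s}(t)g_{a,s}(t')\,d\mu=r(t-t'),\qquad \int g_{a,s}(t)\,d\mu=1. \tag{2.1}
$$
- The test function $h$ is either 1-Lipschitz, in which case $\nu=1/2$, or equal to $\mathbf 1_{(b,\infty)}$, in which case $\nu=1$. For a length $u>0$ put $\bar u=u\vee\delta^2$. Let $\sigma_\nu=\|\bar S^{-\nu}\|_{1+\varepsilon}$. Then $\sigma_\nu\ge c$, $\sigma_{1/2}\le C$, and $\sigma_1$ is the norm in (1.5).
- $D^kf(y)[g_1,\dots,g_k]$ is the $k$th directional derivative of a functional $f$.

### 2.2 Outline of the proof

There are three steps.

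1. **Reduce to a smooth functional.** We show that $x$ is the minimal solution of (1.2) for an input $\xi$. We then approximate $h(x(0))$ and $h(Y(0))$ by $H(\xi)$ and $H(Z)$, for a smooth functional $H$.
2. **Solve the Stein equation.** We do this for the generator of the Poisson input $\Pi$, and evaluate the solution along the Gaussian input.
3. **Expand.** A third-order Stein factor bounds $\mathbb EH(Z)-\mathbb EH(\Pi)$. A second-order one bounds $\mathbb EH(\xi)-\mathbb EH(\Pi)$.

#### 2.2.1 The convolution equation

Customer $i$ arrives at $a_i$, enters service at $b_i$ and has service time $s_i$, where $\dots<a_0\le0<a_1<\cdots$. The points $(a_i,s_i)$ form a Poisson process of intensity $\lambda\mu$. Define
$$
\Pi(t)=\delta\Big(\sum_i g_{a_i,s_i}(t)-\lambda\Big),\qquad
e_i=\mathbf 1_{[a_i+s_i,\,b_i+s_i)}-\mathbb E_S\mathbf 1_{[a_i+S,\,b_i+S)},\qquad
\xi=\Pi+\delta\sum_i e_i .
$$
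Thus $\Pi$ is the centred and scaled M/GI/$\infty$ queue. Fix $m=\lceil1/\delta\rceil$.

**Lemma 2.1.** *Let $(z,y)$ be $(x,\xi)$ or $(Y,Z)$. Then $z$ is the minimal solution with input $y$, and*
$$
\|z(0)^+\|_p\le C,\qquad \mathbb E\big[z(0)-z^{(m)}(0)\big]\le C\delta^2 .
$$

#### 2.2.2 The interpolation operator

Like Braverman and Gan, we use a spline whose derivatives are finite differences. Ours need not agree with $h$ on the lattice. Let
$$
Ah(z)=\mathbb E\,h\big(z-\delta(U_1+\dots+U_4)\big),
$$
with $U_i$ independent and uniform on $[0,1]$. Then $Ah\in C^3$. For $1\le d\le3$ we have $(Ah)^{(d)}=\delta^{-d}\Delta^dh_d$, where $\Delta$ is the backward difference of step $\delta$ and $h_d$ is the average of $h$ over $4-d$ of the uniforms.

We also round the kink in (1.2). Let $\phi(z)=\mathbb E(z+\delta U)^+$, where $U$ has a smooth symmetric density supported in $[-1,1]$ and bounded by one. Then $\phi$ is convex, and
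$$
0\le\phi(z)-z^+\le\delta,\qquad 0\le\phi'\le\mathbf 1_{[-\delta,\infty)},\qquad \phi''\le\Lambda:=\delta^{-1}\mathbf 1_{[-\delta,\delta]}. \tag{2.2}
$$
Define $V_j(t)=V_j(t;y)$ by
$$
V_m=y-\beta,\qquad V_j=y-\beta+P\phi(V_{j+1})\quad(0\le j<m),
$$
and put $V(y)=V_0(0;y)$ and $H(y)=Ah(V(y))$. Induction and (2.2) give
$$
V(y-\delta)\le z^{(m)}(0)\le V(y). \tag{2.3}
$$

**Lemma 2.2.** *For $y=\xi$ and $y=Z$ we have $\mathbb E[V(y)-V(y-\delta)]\le C\delta$. If $h$ is an indicator, then $0\le\mathbb EH(Z)-\mathbb EH(Z-\delta)\le C\delta$. The variable $Y(0)$ has a density bounded by one.*

#### 2.2.3 Solving the Stein equation

For $\theta\in[0,1]$, let $\Pi_\theta(t)$ be $\delta$ times the integral of $g_{a,s}(t)$ against a compensated Poisson measure of intensity $\theta\lambda\mu$. Let $Z_\theta(t)$ be the integral of $g_{a,s}(t)$ against an independent Gaussian white noise of intensity $\theta\mu$. Then $\Pi_1$ and $Z_1$ have the laws of $\Pi$ and $Z$. As Lévy processes in $\theta$, their generators are
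$$
\mathcal G_\Pi f(y)=\lambda\int\big(f(y+\delta g)-f(y)-\delta Df(y)[g]\big)\,d\mu,\qquad
\mathcal G_Zf(y)=\frac12\int D^2f(y)[g,g]\,d\mu,
$$
where $g=g_{a,s}$. We use the Stein equation in evolution form,
$$
\partial_\theta f_\theta+\mathcal G_\Pi f_\theta=0,\qquad f_1=H.
$$
Its solution is $f_\theta(y)=\mathbb EH(y+\Pi_{1-\theta})$. In the next three lemmas, $\tau\in\{0,\delta\}$.

**Lemma 2.3.** *We have*
$$
\mathbb EH(Z-\tau)-\mathbb EH(\Pi-\tau)=\int_0^1\mathbb E\,(\mathcal G_Z-\mathcal G_\Pi)f_\theta(Z_\theta-\tau)\,d\theta.
$$

#### 2.2.4 Generator expansion

Since $\lambda\delta^2=1$, the two generators agree to second order. The next lemma bounds the remainder.

**Lemma 2.4.** *For $0<\theta<1$,*
$$
\int\sup_{0\le\alpha\le1}\big|\mathbb E\,D^3f_\theta(Z_\theta-\tau+\alpha\delta g)[g,g,g]\big|\,d\mu\le\frac{C\sigma_\nu}{\sqrt{\theta(1-\theta)}}.
$$

It remains to remove the terms $e_i$. A pointwise estimate of $\xi-\Pi$ only gives order $\sqrt\delta$, but its first-order effect on $H$ cancels.

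**Lemma 2.5.** *We have $|\mathbb EH(\xi-\tau)-\mathbb EH(\Pi-\tau)|\le C\sigma_\nu\delta$.*

### 2.3 Proof of Theorem 1.1

By Taylor's formula, the integrand in Lemma 2.3 is at most $\delta/6$ times the left side of Lemma 2.4 in absolute value. Integrating over $\theta$ and adding Lemma 2.5 gives
$$
|\mathbb EH(\xi-\tau)-\mathbb EH(Z-\tau)|\le C\sigma_\nu\delta,\qquad\tau\in\{0,\delta\}. \tag{2.4}
$$

Let $(z,y)$ be either pair in Lemma 2.1. If $h$ is 1-Lipschitz, then $|Ah-h|\le4\delta$. By (2.3) and Lemmas 2.1 and 2.2, $|\mathbb Eh(z(0))-\mathbb EH(y)|\le C\delta$. With (2.4), this proves the upper bound in (1.4).

If $h=\mathbf 1_{(b,\infty)}$, then $\mathbf 1_{(b+4\delta,\infty)}\le Ah\le h$. Lemma 2.1 gives $\mathbb P(z(0)-z^{(m)}(0)>\delta)\le C\delta$. Hence, by (2.3),
$$
\mathbb P(z(0)>b+5\delta)\le\mathbb EH(y)+C\delta,\qquad \mathbb EH(y-\delta)\le\mathbb P(z(0)>b).
$$
By (2.4) and Lemma 2.2, the four numbers $\mathbb EH(\xi)$, $\mathbb EH(\xi-\delta)$, $\mathbb EH(Z)$ and $\mathbb EH(Z-\delta)$ lie within $C\sigma_1\delta$ of each other. Therefore
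$$
\mathbb P(x(0)>b+5\delta)\le\mathbb P(Y(0)>b)+C\sigma_1\delta,
$$
and the same holds with $x$ and $Y$ exchanged. Since $Y(0)$ has a bounded density, the upper bound in (1.5) follows.

Finally, $Y(0)\ge Z(0)-\beta$ and Lemma 2.1 give $\|Y(0)\|_p\le C$. Choose a constant $R$ with $\mathbb P(|Y(0)|>R)\le1/4$. The density bound then gives $\mathbb P(\operatorname{dist}(Y(0),\delta\mathbb Z)>c\delta)\ge1/2$ for small $c$. As $x(0)\in\delta\mathbb Z$, the test function $\operatorname{dist}(\cdot,\delta\mathbb Z)$ gives the lower bound in (1.4). Also, some open interval between consecutive points of $\delta\mathbb Z$ contains $Y(0)$ with probability at least $c\delta$. It never contains $x(0)$, which gives the lower bound in (1.5). ∎

## Appendix A. The convolution equation and the lifetime of a lineage

We use three standard facts. In the first two, $M$ is a martingale with predictable variation $\langle M\rangle$.

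- If the increments of $M$ are bounded by $\rho$, then $\mathbb P(M\ge u,\langle M\rangle\le w)\le(ew/(u\rho))^{u/\rho}$ (Freedman, 1975). The same bound holds for a compensated Poisson integral with integrand in $[0,\rho]$ and variance at most $w$ (Bennett's inequality).
- $\|\sup_i|M_i|\|_p\le C\|\langle M\rangle^{1/2}\|_p+C\|\sup_i|M_i-M_{i-1}|\|_p$ (Burkholder, 1973).
- For a Poisson process $\eta$ of intensity $\lambda\mu$, $\mathbb E\sum_{\omega\in\eta}f(\omega,\eta)=\lambda\int\mathbb Ef(\omega,\eta\cup\{\omega\})\,\mu(d\omega)$. This is Mecke's formula (Last and Penrose, 2017, Theorem 4.1).

In the stationary queue (Kiefer and Wolfowitz, 1955; Loynes, 1962), $b_i$ is nondecreasing in $i$ and is a function of $a_i$ and the earlier points. Let $\mathcal H_i$ be generated by all arrival times and the $s_j$ with $j\le i$. Then $b_i$ is $\mathcal H_{i-1}$-measurable and $s_i$ is independent of $\mathcal H_{i-1}$. The entry times have intensity $\lambda$. By Little's law the mean number of busy servers is $\lambda$, so
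$$
\mathbb E\,x(t)^-=\beta. \tag{A.1}
$$

Following Reed (2009), write
$$
\mathbf 1(a_i\le t<b_i+s_i)=\mathbb E_Sg_{a_i,S}(t)+\big[g_{b_i,s_i}(t)-\mathbb E_Sg_{b_i,S}(t)\big]+\mathbb E_S\mathbf 1(a_i\le t-S<b_i),
$$
and sum over $i$. The first two series converge absolutely in $L^1$, and the third equals $P(X-n)^+(t)$. Thus $x$ solves (1.2) with input $\xi'+\xi''$, where
$$
\xi'=\delta\Big(\sum_i\mathbb E_Sg_{a_i,S}-\lambda\Big),\qquad \xi''=\delta\sum_i\big(g_{b_i,s_i}-\mathbb E_Sg_{b_i,S}\big).
$$
The $i$th summands add up to $g_{a_i,s_i}+e_i$. So $\xi'+\xi''=\xi$, and this stationary process has mean zero.

Call a random function $y$ *admissible up to $k_0$* if, for every $p$ and $c>0$ and all large $\lambda$,
$$
\mathbb P\Big(\sum_{j<k}y(t-T_j)>u\Big)\le Cu^{-p}\qquad(t\in\mathbb R,\ 1\le k\le k_0,\ u\ge ck).
$$
Here $C$ and the threshold for $\lambda$ may depend on $c$. If $k_0=\infty$, we say *admissible*. The property is preserved under finite sums, and constants of order $\delta$ have it.

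**Lemma A.1.** *The functions $\xi$, $\Pi_\theta$ and $Z_\theta$ are admissible, uniformly in $\theta$.*

*Proof.* Condition on the times $t_j=t-T_j$, and put $G(a,s)=\sum_{j<k}g_{a,s}(t_j)\le k$. By (2.1),
$$
v:=\int G^2d\mu=\sum_{j,l<k}r(t_j-t_l).
$$
For $Z_\theta$, the sum along the walk is Gaussian with variance at most $v$. For $\Pi_\theta$ and $\xi'$, it is a compensated Poisson integral with integrand in $[0,\delta k]$ and variance at most $v$. For $\xi''$, it is an $(\mathcal H_i)$-martingale with increments bounded by $\delta k$ and predictable variation at most
$$
v'=\delta^2\sum_i\mathbb E_SG(b_i,S)^2=\sum_{j,l<k}\delta^2\sum_i\mathbf 1(b_i\le t_j\wedge t_l)\,\bar F\big((t_j\vee t_l)-b_i\big).
$$

Let $N$ count the entries into service during an interval $(t',t'+1]$. These customers satisfy $\sum(s_i\wedge1)\le2n$, since that much of their work is done within two time units. The event that $i$ is the first customer to enter after $t'$ lies in $\mathcal H_{i-1}$. So the service times from that customer on are i.i.d., and
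$$
\mathbb P(N\ge l)\le e^{2n}\big(\mathbb Ee^{-(S\wedge1)}\big)^l.
$$
Hence $\|\delta^2N\|_p\le C$.

Split the inner sum in $v'$ into unit intervals, and use $\bar F(u)+r(u)\le C(1+u)^{-\varepsilon}$. Since $\mathbb P(T_l<l/2)$ decays exponentially,
$$
\|v\|_p+\|v'\|_p\le C\sum_{j,l<k}\big\|(1+T_{|j-l|})^{-\varepsilon}\big\|_p\le Ck^{2-\varepsilon}.
$$
Apply the Freedman and Bennett bounds with $w=uk^{1-\varepsilon/2}$ and $\rho=u/p$. This is allowed once $\delta\le c/p$. Bound $\mathbb P(v\vee v'>w)$ by Markov's inequality. The probability to be estimated is then at most
$$
C(k^{1-\varepsilon/2}/u)^p\le Cu^{-\varepsilon p/2}.
$$
In the Gaussian case, Markov's inequality gives this directly. As $p$ is arbitrary, the lemma follows. ∎

The next lemma takes the place of mutation in the Wright–Fisher genealogy.

**Lemma A.2.** *Suppose either that $y$ is admissible up to $m+1$ and $z_j=V_j(\cdot\,;y)$ for $j\le m$, or that $y$ is admissible and every $z_j$ is the minimal solution with input $y$. Then, for all $t$ and all indices in range,*
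$$
\|z_j(t)^+\|_p\le C,\qquad \mathbb P\big(z_{j+i}(t-T_i)\ge-\delta\text{ for }1\le i\le k\big)\le C(1+k)^{-p}.
$$

*Proof.* In both cases $z_j\le y-\beta+\delta+Pz_{j+1}^+$. Iterating, through (1.1) in the second case, gives
$$
z_j(t)^+\le\mathbb E_T\sup_{k\ge0}\sum_{i<k}\big(y(t-T_i)-\beta/2\big),
$$
where $k\le m+1$ in the first case. The supremum exceeds $u>0$ with probability at most $C\sum_{k\ge1}(u+k)^{-p}$, for every $p$. This proves the first claim.

For the second, put $Q_i=z_{j+i}(t-T_i)^+$ and $\zeta_i=Pz_{j+i+1}^+(t-T_i)-Q_{i+1}$. Given $y$, the $\zeta_i$ are martingale differences, and $\|\zeta_i\|_p\le C$. On the event in question,
$$
Q_i\le y(t-T_i)-\beta+2\delta+Q_{i+1}+\zeta_i\qquad(1\le i<k).
$$
Summing gives
$$
\frac{\beta(k-1)}2\le\sum_{i=1}^{k-1}y(t-T_i)+\Big(Q_k+\sum_{i=1}^{k-1}\zeta_i\Big).
$$
By admissibility, the first sum exceeds $\beta(k-1)/4$ with probability at most $Ck^{-p}$. By Burkholder's inequality, the bracket has $L^{2p}$ norm at most $C\sqrt k$. So it reaches that level with probability at most $Ck^{-p}$. ∎

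*Proof of Lemma 2.1.* Let $x_*$ be the minimal solution with input $\xi$, so that $x\ge x_*$. It is stationary, and it is integrable by Lemmas A.1 and A.2. Taking expectations in (1.2) gives $\mathbb Ex_*(t)^-=\beta$. By (A.1), $x(t)^-=x_*(t)^-$ almost surely for each $t$.

The difference $\psi=x-x_*$ therefore equals $x^+-x_*^+$, and (1.2) gives $\psi=P\psi$. By Jensen's inequality, $Pe^{-\psi}(0)\ge e^{-\psi(0)}$. The two sides have the same mean, so $\psi(-S)=\psi(0)$ almost surely. Thus $\psi$ is constant along the walk $(-T_i)$. By Lemma A.2 the walk almost surely reaches a time at which $x_*<0$, and there $\psi=0$. Hence $x=x_*$.

The moment bound now follows from Lemma A.2. Next, $z-z^{(0)}=Pz^+$ and $z-z^{(k+1)}\le P\big(\mathbf 1_{z>0}\,(z-z^{(k)})\big)$. Therefore
$$
z(0)-z^{(m)}(0)\le\mathbb E_T\big[\mathbf 1(z(-T_i)>0\text{ for }1\le i\le m)\,z(-T_{m+1})^+\big].
$$
The Cauchy–Schwarz inequality and Lemma A.2 bound the mean of the right side by $Cm^{-2}$. ∎

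**Lemma A.3.** *Let $w$ be the waiting time of a customer added at a fixed time, and let $\Xi(t)=\delta\sup_j|\sum_{i\le j}e_i(t)|$. Then $\|w\|_p\le C\delta$, and $\Xi$ is admissible up to $m+1$.*

*Proof.* Let $q=(X(0)-n)^+$, so that $\|q\|_p\le C/\delta$. For an integer $p$, count the $p$-element sets of waiting customers according to their earliest member. All later arrivals are also waiting, so Mecke's formula gives
$$
\mathbb E\binom qp=\lambda\int_0^\infty\mathbb P(w>u)\frac{(\lambda u)^{p-1}}{(p-1)!}\,du=\frac{\lambda^p\,\mathbb Ew^p}{p!}.
$$
This is the distributional Little's law of Haji and Newell (1971). It gives $\|w\|_p\le C\delta$.

The $e_i(t)$ are $(\mathcal H_i)$-martingale differences bounded by one, with predictable variation at most $P(X-n)^+(t)$. Burkholder's inequality gives $\|\Xi(t)\|_p\le C\sqrt\delta$. For $k\le m+1$, a sum of $k$ values of $\Xi$ along the walk thus has $L^{2p}$ norm at most $Ck\sqrt\delta\le C\sqrt k$. Markov's inequality finishes the proof. ∎

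## Appendix B. Smoothing estimates

The value $V_j(t;y)$ depends only on $y$ restricted to $(-\infty,t]$. It is nondecreasing in $y$, and adding $g\ge0$ to $y$ raises it by at least $g(t)$. Differentiating its recursion gives
$$
DV_j(t)[g]=\sum_{k=0}^{m-j}\mathbb E_T\Big[g(t-T_k)\prod_{i=1}^k\phi'\big(V_{j+i}(t-T_i)\big)\Big]. \tag{B.1}
$$
Put
$$
L_j(t)=DV_j(t)[1]\ge1,\qquad K=\mathbb E_S\big[\bar S^{-\nu}L_1(-S)\big].
$$
Both are nondecreasing in $y$. If $y$ is admissible up to $m+1$, then Lemma A.2 and (2.2) give
$$
\|L_j(t)\|_p\le C,\qquad\|K\|_p\le C\sigma_\nu. \tag{B.2}
$$

**Lemma B.1.** *Let $W\ge0$ be a nondecreasing function.*

*(a) If $N$ is Poisson with mean $\gamma$ and $f(l+1)\ge f(l)+\delta$ for all $l$, then*
$$
\mathbb E[\Lambda(f(N))W(N)]\le3\delta^{-1}(1\wedge\gamma^{-1/2})\|W(N)\|_2.
$$

*(b) If $G$ is centred normal with variance $v$ and $f(z)-z$ is nondecreasing, then*
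$$
\mathbb E[\Lambda(f(G))W(G)]\le2v^{-1/2}\|W(G)\|_2.
$$

*Proof.* The Stein–Chen identity gives $\mathbb P(N=l)=\gamma^{-1}\mathbb E[N-\gamma;\,N>l]$. By Cauchy–Schwarz,
$$
\mathbb P(N=l)\le(1\wedge\gamma^{-1/2})\,\mathbb P(N\ge l)^{1/2}.
$$
Also $W(l)^2\,\mathbb P(N\ge l)\le\mathbb EW(N)^2$. At most three values of $l$ have $|f(l)|\le\delta$, which proves (a).

For (b), the density of $G$ at $z$ is $v^{-1}\mathbb E[G;\,G>z]\le v^{-1/2}\mathbb P(G>z)^{1/2}$. The set $\{|f|\le\delta\}$ has length at most $2\delta$, and we conclude in the same way. ∎

In the rest of this appendix,
$$
y=Z_\theta+\Pi_{1-\theta}+y',
$$
where $y'$ depends only on noise born before a fixed time $a_*<0$. If $y'$ is deterministic, take $a_*=-\infty$. We use Lemma B.1 in two forms.

*Poisson form.* Let $u\le1$ and $t-u\ge a_*$. The set $\{(a,s):t-u<a\le t<a+s\}$ has $\mu$-measure $\mathbb E(S\wedge u)\ge cu$. Realize the Poisson points in this set as the first $N$ terms of an i.i.d. sequence. Each of them raises $V_j(t)$ by at least $\delta$. If $W\ge0$ is nondecreasing in $N$, and $\mathbb E_N$ averages over $N$ alone, then
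$$
\mathbb E_N[\Lambda(V_j(t))W]\le C\big((1-\theta)\bar u\big)^{-1/2}(\mathbb E_NW^2)^{1/2}. \tag{B.3}
$$

*Gaussian form.* Let $B_t=\{(a,s):a\le t-\tfrac12,\ a+s>t\}$, so that $\mu(B_t)=r(\tfrac12)\ge\tfrac12$. Let $G_t$ be the white-noise mass of $B_t$, and put
$$
\kappa_t=\mu(B_t)^{-1}\int_{B_t}g_{a,s}\,d\mu.
$$
Then $0\le\kappa_t\le1$, $\kappa_t(t)=1$, and $Z_\theta-G_t\kappa_t$ is independent of $G_t$. If $y'$ is deterministic and $W\ge0$ is nondecreasing in $G_t$, then
$$
\mathbb E[\Lambda(V_j(t))W]\le C\theta^{-1/2}\|W\|_2. \tag{B.4}
$$
The same bound holds for any translate of $\Lambda$.

*Proof of Lemma 2.2.* We have $V(y)-V(y-\delta)\le\delta L_0(0;y)$, so the first claim follows from (B.2).

If $h$ is an indicator, then $0\le(Ah)'\le\delta^{-1}\mathbf 1_{[b,b+4\delta]}$. By (B.4) and (B.2), $\mathbb E[(Ah)'(V)L_0(0)]\le C$ at the input $Z-\alpha$, for each $\alpha\in[0,\delta]$. Integrating over $\alpha$ gives the second claim.

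Finally, each iterate $Y^{(k)}(0)$ increases with $G_0$ at slope at least one. Its density is therefore at most $\pi^{-1/2}$, and this bound passes to the limit. ∎

The next lemma handles rough test functions. Freezing the dynamics over a short final interval, in order to expose independent noise, is a device of Fournier and Printems (2010). We apply it at all dyadic scales. Let $\mathcal F_u$ be generated by all noise except that born in $(-u,0]$.

**Lemma B.2.** *Let $0<u\le\min(1/2,-a_*)$, $d\in\{1,2\}$, $i\in\{0,1,2\}$ and $\Theta=DV_0(0)[\kappa_0]\ge1$. Then*
$$
\big|\mathbb E\big[(Ah)^{(d)}(V(y))\,\Theta^{-i}\mid\mathcal F_u\big]\big|\le C\,\bar u^{\,1-\nu-d/2}+C\,\mathbb E[K\mid\mathcal F_u].
$$

*Proof.* For $\ell\le u$, let $R_\ell$ be the part of $Z_\theta+\Pi_{1-\theta}$ born in $(-\ell,0]$. We first show that
$$
\sup_z\big|\mathbb E(Ah)^{(k)}(z+R_\ell(0))\big|\le C\,\bar\ell^{\,1-\nu-k/2},\qquad k=1,2,3. \tag{B.5}
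$$
For $\ell\le\delta^2$ this is the uniform bound on $(Ah)^{(k)}$. Suppose $\ell>\delta^2$. If $\theta\ge1/2$, integrate by parts against the Gaussian part of $R_\ell(0)$, whose variance is at least $c\ell$.

If $\theta<1/2$, use $(Ah)^{(k)}=\delta^{-k}\Delta^kh_k$ and sum by parts against the Poisson count, whose mean is at least $c\lambda\ell$. A Poisson mass function $(\pi_l)$ with mean $\gamma$ satisfies $\sum_l|\pi_l-\pi_{l-1}|\le\gamma^{-1/2}$. By infinite divisibility, its $k$th difference has $\ell^1$ norm at most $C\gamma^{-k/2}$. In either case we transfer $k$ derivatives or differences if $h$ is an indicator, and $k-1$ if $h$ is Lipschitz. This proves (B.5).

Now define
$$
V^\ell=V(y-R_\ell)+R_\ell(0),\qquad
\Theta^\ell=1+\mathbb E_S\big[\phi'(V_1(-S))\,DV_1(-S)[\kappa_0];\,S>\ell\big].
$$
By (B.1), $|V(y)-V^\ell|\le\sum_{k\ge1}P^k|R_\ell|(0)$. The function $R_\ell$ is independent of $\mathcal F_u$, vanishes on $(-\infty,-\ell]$, and has variance at most $\ell$ at each time. Hence
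$$
\mathbb E\big[|V(y)-V^\ell|\mid\mathcal F_u\big]\le\sqrt\ell\,\sum_{k\ge1}\mathbb P(T_k\le\ell)\le C\sqrt\ell\,F(\ell). \tag{B.6}
$$
Also $\Theta^\ell\uparrow\Theta$ as $\ell\downarrow0$.

Telescope $(Ah)^{(d)}(V^\ell)(\Theta^\ell)^{-i}$ along $\ell=u,u/2,u/4,\dots$. By (B.5), the initial term contributes at most $C\bar u^{1-\nu-d/2}$. The variables $V^\ell-R_\ell(0)$, $V^{2\ell}-R_\ell(0)$, $\Theta^\ell$ and $\Theta^{2\ell}$ are $\mathcal F_\ell$-measurable. So, given $\mathcal F_\ell$, the increment from $2\ell$ to $\ell$ has conditional mean bounded in absolute value by
$$
C\,\bar\ell^{\,-\nu-1/2}\,|V^\ell-V^{2\ell}|+C\,\bar\ell^{\,-\nu}\,\mathbb E_S[L_1(-S);\ \ell<S\le2\ell].
$$
The second terms sum to at most $CK$. By (B.6), the means of the first terms given $\mathcal F_u$ sum to at most
$$
C\sum_\ell\bar\ell^{\,-\nu}(\ell/\bar\ell)^{1/2}F(2\ell)\le C\,\mathbb E\bar S^{-\nu}\le CK.\qquad∎
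$$

## Appendix C. Generator expansion and Stein factors

We write the derivatives of $H$ as sums over trees. The root $o$ has generation $0$ and time $t_o=0$. Edges have independent lengths with law $F$, and a child's time is its parent's time minus the length of the edge. For a vertex $v$ of generation $j$, put $V_v=V_j(t_v;y)$. Let $\mathbb E_{\mathcal T}$ average over the edge lengths of a tree $\mathcal T$. Consider products
$$
(Ah)^{(d_o)}(V_o)\prod_{v\ne o}\phi^{(d_v)}(V_v), \tag{C.1}
$$
and call $d_v$ the *order* of $v$.

By (B.1), differentiating (C.1) in a direction $g$ amounts to summing over the following moves. Choose a vertex and raise its order by one. Attach to it a new line of $k\ge0$ descendants of order one, ending by generation $m$. Then multiply by the value of $g$ at the tip of that line.

Starting from $H=Ah(V_o)$, we obtain $D^lH$ as a sum over trees made of $l$ lines, with $\sum_v(d_v-1)=l-1$. We write $t_*$ for the time at the tip of the first line.

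All trees below have at most five lines, so there are at most $C(1+k)^{10}$ terms with $k$ edges. The product (C.1) vanishes unless
$$
I_{\mathcal T}:=\prod_{v\ne o}\mathbf 1(V_v\ge-\delta)
$$
equals one. This indicator is nondecreasing in $y$. A tree with $k$ edges has a path from the root with at least $k/5$ edges. So if $y$ is admissible up to $m+1$, Lemma A.2 gives
$$
\mathbb P(I_{\mathcal T}=1)\le C(1+k)^{-p}. \tag{C.2}
$$

*Proof of Lemma 2.3.* The functional $H$ depends on $y$ only through its class in $L^2(\omega)$, where $\omega$ is the sum of the laws of $-T_0,\dots,-T_m$. By (2.1), $\int\|g_{a,s}\|_{L^2(\omega)}^2\,d\mu=m+1$. Thus $Z_\theta$ and $\Pi_\theta$ are square-integrable Lévy processes in this Hilbert space.

For fixed $\delta$, the tree expansion bounds $|DH(y)[g]|$ and $|D^2H(y)[g,g]|$ by multiples of $\|g\|$ and $\|g\|^2$. It also shows that both are jointly continuous in $(y,g)$. Compose $H(\cdot-\tau)$ with a finite-rank orthogonal projection. For this function, the identity is Dynkin's formula for two independent finite-dimensional Lévy processes. Now let the projections increase to the identity and use dominated convergence. ∎

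*Proof of Lemma 2.4.* We must bound $\mathbb ED^3H(y)[g,g,g]$ at $y=Z_\theta+\Pi_{1-\theta}-\tau+\alpha\delta g$. Fix one term of the expansion and its edge lengths. Until the last step, expectations and norms refer to the noise only.

*Step 1: remove third derivatives.* Either two vertices have order two, or one vertex $v$ has order three. In the latter case write (C.1) as $f'''(V_v)Q$, where $f$ is $Ah$ or $\phi$. Put
$$
\kappa=\kappa_{t_v},\qquad \Theta=DV_v[\kappa]\ge1,\qquad \Gamma=G_{t_v}/\operatorname{Var}G_{t_v},
$$
so that $\|\Gamma\|_p\le C\theta^{-1/2}$. Gaussian integration by parts in $G_{t_v}$ gives
$$
\mathbb E[f'''(V_v)Q]=\mathbb E\Big[f''(V_v)\Big(\frac{Q\Gamma}{\Theta}-\frac{DQ[\kappa]}{\Theta}+\frac{Q\,D^2V_v[\kappa,\kappa]}{\Theta^2}\Big)\Big].
$$
Expand $DQ[\kappa]$, which adds one line. Expand $D^2V_v[\kappa,\kappa]$, which adds two lines and gives order two to a strict descendant of $v$. Leave $\Theta$ unexpanded, and fix the new edge lengths as well.

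Every term now consists of a product (C.1) with all orders at most two, the factor $g(t_*)$, other tip factors in $[0,1]$, and a factor $\Theta^{-i}$ with $i\le2$. Moreover, one of the following holds.

1. One vertex has order two, and there is an additional factor $\Gamma$.
2. Two vertices have order two, and one is an ancestor of the other.

To check the ancestry, note that the second differentiation acts at a vertex of the first line. Every vertex of that line, or of a line attached at that vertex, is comparable with it.

*Step 2: remove the root factor.* Let $u$ be the minimum of $1/2$ and the lengths of the edges at the root. All factors are $\mathcal F_u$-measurable, except $(Ah)^{(d_o)}(V_o)$ and, when $v=o$, the factor $\Theta^{-i}$. By Lemma B.2 and (2.2), the absolute value of the term's mean is at most
$$
C\,g(t_*)\,\mathbb E\Big[W\prod_{v\ne o,\ d_v=2}\Lambda(V_v)\Big],\qquad W=(\bar u^{-\nu}+K)I_{\mathcal T},
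$$
with an additional factor $|\Gamma|$ inside the expectation in case 1. The weight $W$ is nondecreasing in $y$.

*Step 3: remove the factors $\Lambda$.* If there is one such factor, apply (B.3) with window length one. The factor $\Gamma$ does not depend on the Poisson count.

If there are two, let them belong to $v$ and its descendant $v'$. Let $u_1$ be the minimum of $1$ and the length of the first edge from $v$ towards $v'$. Apply (B.3) at $t_v$ with window length $u_1$. The points counted are born after $t_{v'}$, so they do not affect $V_{v'}$. The resulting weight $(\mathbb E_NW^2)^{1/2}$ is nondecreasing in $G_{t_{v'}}$, so (B.4) applies at $v'$.

Set $u_1=1$ when there are fewer than two factors. In all cases the term is at most
$$
C\,(\theta(1-\theta))^{-1/2}\,g(t_*)\,u_1^{-1/2}\,\|W\|_4. \tag{C.3}
$$

*Step 4: sum.* By monotonicity we may evaluate $W$ at the larger input $Z_\theta+\Pi_{1-\theta}+\delta$. This input is admissible and does not depend on $g$ or $\alpha$. By (2.1), integration over $\mu$ then replaces $g(t_*)$ by one.

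The edge defining $u_1$ is not at the root, so $u_1$ and $u$ are independent. By (1.3), $u_1^{-1/2}$ has $L^{1+\varepsilon}$ norm at most $C$, and $u_1^{-1/2}\bar u^{-\nu}$ has $L^{1+\varepsilon}$ norm at most $C\sigma_\nu$. Hölder's inequality, (B.2) and (C.2) now give
$$
\mathbb E_{\mathcal T}\big[u_1^{-1/2}\|W\|_4\big]\le C\sigma_\nu(1+k)^{-12}
$$
for a tree with $k$ edges. Summing (C.3) over all terms proves the lemma. ∎

*Proof of Lemma 2.5.* We insert the $e_i$ one at a time, as in Lindeberg's method. Let $y_j=\Pi-\tau+\delta\sum_{i\le j}e_i$. Then $H(y_0)=H(\xi-\tau)$, because $e_i$ vanishes on $(-\infty,0]$ for $i\ge1$. Also,
$$
\mathbb E\sum_i|e_i(t)|\le2\,\mathbb E(X(0)-n)^+<\infty.
$$
By (B.1), the series $\sum_j[H(y_j)-H(y_{j-1})]$ therefore converges absolutely in $L^1$ to $H(\xi-\tau)-H(\Pi-\tau)$.

Add a customer $(a,s)$ with waiting time $w$, and put
$$
y^a=\Pi-\tau+\delta\sum_{a_i<a}e_i,\qquad g=g_{a,s},\qquad e=\mathbf 1_{[a+s,\,a+w+s)}-\mathbb E_S\mathbf 1_{[a+S,\,a+w+S)}.
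$$
The added customer does not affect those who arrived earlier. Mecke's formula gives
$$
\mathbb EH(\xi-\tau)-\mathbb EH(\Pi-\tau)=\lambda\int\mathbb E\big[H(y^a+\delta g+\delta e)-H(y^a+\delta g)\big]\,d\mu.
$$
Neither $y^a$ nor $w$ depends on $s$, and $\int e\,F(ds)=0$. So for each $a$ we may subtract $\delta DH(y^a)[e]$ from the integrand. Since $\lambda\delta^2=1$, the right side becomes
$$
\int\!\int_0^1\!\!\int_0^1\mathbb E\,D^2H(y)[e,\,g+\alpha e]\,d\alpha\,d\alpha'\,d\mu,\qquad y=y^a+\alpha'\delta(g+\alpha e). \tag{C.4}
$$
This input $y$ has the form required in Appendix B, with $\theta=0$ and $a_*=a$.

Expand $D^2H$ over trees. Exactly one vertex has order two, and it lies on the first line. The second tip factor is at most $2$ in absolute value. The first satisfies
$$
|e(t_*)|\le\chi_s+\mathbb E_S\chi_S,\qquad\chi_{s'}=\mathbf 1(0\le t_*-a-s'<w).
$$
Fix the edge lengths and a value $s'$, standing for $s$ or $S$. We may assume $a\le t_*-s'$, as otherwise $\chi_{s'}=0$. Let $u$ be the minimum of $1/2$, $s'$ and the lengths of the edges at the root. Then $t_v-u\ge a$ for every vertex $v$ of the first line, including the root. The indicator $\chi_{s'}$ depends only on noise born before $a$.

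If the root has order two, apply Lemma B.2 with $d=2$. Otherwise apply it with $d=1$, and then apply (B.3) with window length $u$ at the vertex of order two. In both applications of Lemma B.2, the tip factors are $\mathcal F_u$-measurable, so we bound them only after conditioning. The term is then at most
$$
C\|\chi_{s'}W'\|_2\le C\,\mathbb P(\chi_{s'}=1)^{1/4}\|W'\|_4,\qquad W'=(\bar u^{-\nu}+\bar u^{-1/2}K)I_{\mathcal T}.
$$

By monotonicity we may evaluate $W'$ at the larger input $\Pi+\Xi+2\delta$. This input does not depend on $a$, and it is admissible up to $m+1$ by Lemmas A.1 and A.3. The law of $w$ does not depend on $a$ either, so Lemma A.3 gives
$$
\int\mathbb P(\chi_{s'}=1)^{1/4}\,da=\int_0^\infty\mathbb P(w>t)^{1/4}\,dt\le C\delta.
$$

It remains to average $\|W'\|_4$ over $s'$ and the edge lengths. The $L^{1+\varepsilon}$ norms of $\bar u^{-\nu}$ and $\bar u^{-1/2}$ are at most $C\sigma_\nu$ and $C$. Hölder's inequality, (B.2) and (C.2) bound the average by $C\sigma_\nu(1+k)^{-12}$ for a tree with $k$ edges. Summing over all terms bounds (C.4) by $C\sigma_\nu\delta$. ∎
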